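\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\ind}{ind}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Measuring}{\mathsf{Measuring}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}

\title[Measuring under $\CH$]{Measuring club-sequences under $\CH$:\\ scales and inner models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the effect of Moore's principle $\Measuring$ on the club filter on $\omega_1$ when $\CH$ holds. We prove that this filter is then generated by a chain, so that $\mathfrak b(\omega_1)=\mathfrak d(\omega_1)$. We also prove a dichotomy for inner models $N$ of $\CH$ which are closed under $\omega$-sequences. Either the clubs of $N$ generate the club filter, or a single club eventually avoids every family of countable sets in $N$ that some club avoids. This restricts the ways in which $\Measuring+\CH$ can be forced, whatever the supports and whether or not reals are added. Finally, we show in $\ZFC$ that the side taken by a measuring club cannot be prescribed by a sequence of ultrafilters.
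\end{abstract}

\maketitle

\section{Introduction}

This note is about the structure shared by all models of $\Measuring+\CH$. The arguments rest on three observations.
\begin{itemize}
\item If a club is not measured by a sufficiently thin club, then its initial segments come late in any fixed enumeration of the countable subsets of $\omega_1$.
\item For a suitable decreasing $\omega$-sequence of clubs, information below $\delta$ therefore determines the first point above $\delta$ of the intersection.
\item For a sequence of length $\omega^2$, the information needed for this computation reproduces itself, and the computation can be repeated $\omega_1$ times.
\end{itemize}

For $X\subseteq\omega_1$, let $\Lim(X)$ be the set of nonzero $\delta<\omega_1$ with $\sup(X\cap\delta)=\delta$. For subsets $X$, $Y$ of a limit ordinal $\delta\leq\omega_1$, we write $X\subseteq^*Y$ when $X\setminus Y$ is bounded in $\delta$. The ordinal $\delta$ will always be clear from the context.

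\begin{definition}[Moore, see \cite{EMM}]
Let $\vec C=(C_\delta:\delta\in\Lim(\omega_1))$, where each $C_\delta$ is a closed subset of $\delta$. A club $E\subseteq\omega_1$ \emph{measures} $\vec C$ if, for each $\delta\in\Lim(E)$, one of the following holds:
\begin{itemize}
\item $E\cap\delta\subseteq^*C_\delta$;
\item $E\cap C_\delta$ is bounded in $\delta$.
\end{itemize}
$\Measuring$ is the statement that every such sequence is measured by a club.
\end{definition}

Moore asked whether $\Measuring$ is compatible with $2^{\aleph_0}>\aleph_2$, and whether it is compatible with $\CH$. The first question is the subject of \cite{AM1}, of the corrigendum \cite{AM2}, and of the later work of Asper\'o and Golshani \cite{AG}. A positive answer to the second is the main theorem of Asper\'o and Mota \cite{AM3}, whose forcing adds $\aleph_1$ reals. Golshani and Shelah \cite{GS} announced a model with no new reals. None of these consistency results is used below. Our question is what a model of $\Measuring+\CH$ must look like, however it is obtained.

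Call a family of clubs of $\omega_1$ \emph{unbounded} if no club is $\subseteq^*$-below all its members, and \emph{cofinal} if every club is $\subseteq^*$-above one of its members. The least sizes of such families are $\mathfrak b(\omega_1)$ and $\mathfrak d(\omega_1)$, respectively. These are the usual bounding and dominating numbers of ${}^{\omega_1}\omega_1$ modulo countable sets. In general they can be separated while $\CH$ holds \cite{CS}.

\begin{definition}\label{pattern}
A \emph{pattern} is a set $\cD$ of nonempty bounded subsets of $\omega_1$. Given a limit ordinal $\delta\leq\omega_1$, a set $Z\subseteq\delta$ \emph{avoids $\cD$ below $\delta$} if there is $\eta<\delta$ such that no $c\in\cD$ with $\sup c<\delta$ is a subset of $Z\setminus\eta$. When $\delta=\omega_1$ we simply say that $Z$ \emph{avoids} $\cD$. A pattern is \emph{avoidable} if some club avoids it.
\end{definition}

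Being almost contained in a given club, and having a tail that measures a given sequence, are both instances of avoiding a pattern. Here is the main theorem.

\begin{theorem}\label{mainthm}
$(\CH+\Measuring)$ Let $N$ be an inner model of $\ZFC+\CH$ which is closed under $\omega$-sequences. Then exactly one of the following holds.
\begin{enumerate}
\item Every club of $\omega_1$ contains a club belonging to $N$. In this case $N\models\Measuring$.
\item There is a club $E$ which avoids every pattern in $N$ that is avoidable in $V$. In this case
\begin{enumerate}
\item $E\subseteq^*D$ for every club $D\in N$, and
\item every sequence of closed sets $\vec C\in N$ is measured by a tail of $E$.
\end{enumerate}
\end{enumerate}
\end{theorem}

In particular, if the clubs of $N$ are unbounded, then they are cofinal. A shorter version of the argument gives the following.

\begin{theorem}\label{scale}
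$(\CH+\Measuring)$ There is a cofinal $\subseteq^*$-decreasing sequence of clubs of length $\mathfrak b(\omega_1)$. Hence $\mathfrak b(\omega_1)=\mathfrak d(\omega_1)$.
\end{theorem}

The next corollary makes no assumption on supports, and it allows new reals to be added.

\begin{corollary}\label{forcing}
Let $\mathcal P$ be a proper forcing, let $(\mathcal P_\alpha:\alpha<\kappa)$ be an increasing sequence of complete suborders of $\mathcal P$, and let $G$ be $\mathcal P$-generic. Put $V_\alpha=V[G\cap\mathcal P_\alpha]$. Suppose that
\begin{enumerate}
\item every subset of $\omega_1$ in $V[G]$ belongs to some $V_\alpha$,
\item $\Measuring$ fails in $V_\alpha$ for cofinally many $\alpha<\kappa$, and
\item each $\mathcal P_\alpha$ has a dense subset of size at most $\aleph_1$.
\end{enumerate}
Then $\Measuring+\CH$ fails in $V[G]$.
\end{corollary}

Our last theorem needs neither $\CH$ nor $\Measuring$. By a \emph{closed ultrafilter} on a countable limit ordinal $\delta$ we mean a family of clubs of $\delta$ which is maximal subject to being closed under finite intersections. Such a family selects one of the two alternatives in the definition of measuring for every closed subset of $\delta$. One might hope to obtain $\Measuring$ by fixing these choices in advance. This is impossible.

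\begin{theorem}\label{sides}
For each $\delta\in\Lim(\omega_1)$, let $\cU_\delta$ be a closed ultrafilter on $\delta$. Then there are $C_\delta\in\cU_\delta$ such that, for every club $E\subseteq\omega_1$, the set of $\delta$ with $E\cap\delta\not\subseteq^*C_\delta$ is stationary.
\end{theorem}

We should be explicit about where these results stop. They neither prove nor refute the consistency of $\Measuring+\CH$, and they do not decide whether $\Measuring$ can be forced without adding reals. They are conditions that every such construction has to meet.

Two of the ideas we use come from earlier work. The passage from domination on a club to domination on a tail, by means of an $\omega$-sequence of clubs, is due to Cummings and Shelah \cite[Section 8]{CS}. The recovery of a club from a countable parameter, along a sequence of clubs of length $\omega^2$, is modelled on arguments of Shelah \cite[XVIII, \S1]{PIF} and Moore \cite{M}; see also \cite{ALM}. In those arguments the clubs are added by forcings designed to code information. Ours are arbitrary measuring clubs, and the information is supplied by the patterns they fail to avoid.

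Undefined notation is as in \cite{JECH} and \cite{KUNEN}. Unless we say otherwise, a club is a club of $\omega_1$.

\section{The construction}\label{construction}

Assume $\CH+\Measuring$ throughout this section. Fix an enumeration
$$\vec x=(x_i:i<\omega_1)$$
of the bounded subsets of $\omega_1$ without repetitions, and write $\ind(x_i)=i$. For a club $E$ and $\delta<\omega_1$, put
$$E^+(\delta)=\min(E\setminus(\delta+1)).$$

\begin{fact}\label{next}
If $\lambda$ is a countable limit ordinal, $(E_\xi:\xi<\lambda)$ is a $\subseteq$-decreasing sequence of clubs, and $E=\bigcap_{\xi<\lambda}E_\xi$, then $E^+(\delta)=\sup_{\xi<\lambda}E_\xi^+(\delta)$ for all $\delta$.
\end{fact}

\begin{proof}
The ordinals $E_\xi^+(\delta)$ are nondecreasing in $\xi$ and lie in $(\delta,E^+(\delta)]$. Their supremum belongs to every $E_\xi$ by closure.
\end{proof}

Given $f:\omega_1\to\omega_1$, call a club $A$ \emph{$f$-measuring} if the following holds. Whenever $\delta\in\Lim(\omega_1)$, $Z$ is a closed subset of $\delta$ with $\ind(Z)\leq f(\delta)$, and $A\cap Z$ is cofinal in $\delta$, we have $A\cap\delta\subseteq^*Z$. This property passes to subclubs.

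\begin{lemma}\label{fmeas}
For every $f:\omega_1\to\omega_1$ there is an $f$-measuring club.
\end{lemma}

\begin{proof}
For each $\delta\in\Lim(\omega_1)$, let $(Z^n_\delta:n<\omega)$ be a list of closed subsets of $\delta$ which includes all those of index at most $f(\delta)$. Let $A_n$ measure $(Z^n_\delta:\delta\in\Lim(\omega_1))$, and put $A=\bigcap_nA_n$. If $A\cap Z^n_\delta$ is cofinal in $\delta$, then so is $A_n\cap Z^n_\delta$. Hence $A\cap\delta\subseteq A_n\cap\delta\subseteq^*Z^n_\delta$.
\end{proof}

\begin{lemma}\label{high}
Let $A$ be $f$-measuring, and let $D$ be a club with $A\not\subseteq^*D$. Then $\ind(D\cap\delta)>f(\delta)$ for all $\delta$ in the club $\Lim(A\cap D)\cap\Lim(A\setminus D)$.
\end{lemma}

\begin{proof}
For such $\delta$, the set $D\cap\delta$ is closed in $\delta$ and meets $A$ cofinally, but it contains no tail of $A\cap\delta$.
\end{proof}

\begin{lemma}\label{reflect}
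If a club $A$ does not avoid a pattern $\cD$, then there is a club of limit ordinals $\delta$ such that $A\cap\delta$ does not avoid $\cD$ below $\delta$.
\end{lemma}

\begin{proof}
For each $\eta<\omega_1$ choose $c_\eta\in\cD$ with $c_\eta\subseteq A\setminus\eta$. Any limit ordinal closed under $\eta\mapsto\sup c_\eta$ is as required.
\end{proof}

\subsection{Defining the tower}\label{tower}

Let $\mathfrak D$ be a set of avoidable patterns such that no club avoids all members of $\mathfrak D$, and let $C$ be a club. We define a $\subseteq$-decreasing sequence of clubs $(E_\xi:\xi\leq\omega^2)$, together with clubs $A_\xi$, $B_\xi$ and patterns $\cD_\xi\in\mathfrak D$ for $\xi<\omega^2$.

Let $E_0=C$, and take intersections at limit stages. Given $E_\xi$, make the following choices in order.
\begin{enumerate}
\item $A_\xi\subseteq E_\xi$ is an $E_\xi^+$-measuring club.
\item $\cD_\xi\in\mathfrak D$ is a pattern which $A_\xi$ does not avoid.
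\item $B_\xi\subseteq A_\xi$ is a club with no subset in $\cD_\xi$.
\item $E_{\xi+1}\subseteq\Lim(B_\xi)$ is a club such that, for each $\delta\in E_{\xi+1}$,
\begin{enumerate}
\item $A_\xi\cap\delta$ does not avoid $\cD_\xi$ below $\delta$, and
\item $\ind(B_\xi\cap\nu)<\delta$ for all $\nu<\delta$.
\end{enumerate}
\end{enumerate}
Here (1) is possible by Lemma \ref{fmeas}, (2) and (3) by the two assumptions on $\mathfrak D$, and (4) by Lemma \ref{reflect}.

We next define an operation which does not mention any of these clubs. Let $P$ be a nonempty bounded subset of $\omega_1$ with no largest element, and let $\delta=\sup P$. For a pattern $\cD$, let $r(\cD,P)$ be the least $i<\omega_1$ such that
\begin{itemize}
\item $x_i$ is a closed subset of $\delta$,
\item $P\subseteq^*x_i$, and
\item $x_i$ avoids $\cD$ below $\delta$.
\end{itemize}
If there is no such $i$, let $r(\cD,P)=0$. Finally, put
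$$\gamma_k(P)=\sup\{r(\cD_\xi,P):\xi<\omega\cdot(k+1)\}$$
for $k<\omega$, and
$$P'=\{\gamma_k(P):k<\omega\}.$$
The only parameters in the definition of $P\mapsto P'$ are $\vec x$ and $(\cD_\xi:\xi<\omega^2)$.

\section{Proving the theorems}

We first show that the operation $P\mapsto P'$ traces out $E_{\omega^2}$, and we deduce Theorem \ref{mainthm}. The remaining results follow in separate subsections. We continue to assume $\CH+\Measuring$, except in Subsections \ref{subforcing} and \ref{subsides}.

\subsection{Recovering the intersection}

Keep the objects of Subsection \ref{tower}, and write $E=E_{\omega^2}$. Say that $P$ is \emph{good at $\delta$} if $\delta\in E$, $P$ is a cofinal subset of $\delta$, and $P\subseteq^*E_\xi\cap\delta$ for every $\xi<\omega^2$.

\begin{lemma}\label{squeeze}
If $P$ is good at $\delta$, then for every $\xi<\omega^2$,
$$E_\xi^+(\delta)<r(\cD_\xi,P)<E_{\xi+1}^+(\delta).$$
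\end{lemma}

\begin{proof}
The set $B_\xi\cap\delta$ is closed in $\delta$. It contains a tail of $P$ because $E_{\xi+1}\subseteq B_\xi$, and it avoids $\cD_\xi$ below $\delta$ by (3). So the minimum defining $r=r(\cD_\xi,P)$ is taken over a nonempty set, and $r\leq\ind(B_\xi\cap\delta)$. Clause (4)(b), applied to the point $E_{\xi+1}^+(\delta)$ with $\nu=\delta$, gives the upper bound.

Suppose that $r\leq E_\xi^+(\delta)$. Both $A_\xi$ and $x_r$ contain a tail of $P$, so $A_\xi\cap x_r$ is cofinal in $\delta$. By (1) we get $A_\xi\cap\delta\subseteq^*x_r$. Since $x_r$ avoids $\cD_\xi$ below $\delta$, so does $A_\xi\cap\delta$. As $\delta\in E_{\xi+1}$, this contradicts (4)(a).
\end{proof}

\begin{lemma}\label{step}
If $P$ is good at $\delta$, then $P'$ is good at $E^+(\delta)$.
\end{lemma}

\begin{proof}
By Lemma \ref{squeeze} and Fact \ref{next},
$$\gamma_k(P)=\sup_{\xi<\omega\cdot(k+1)}E_\xi^+(\delta)=E^+_{\omega\cdot(k+1)}(\delta).$$
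These ordinals are strictly increasing in $k$ by Lemma \ref{squeeze}, and their supremum is $E^+(\delta)$ by Fact \ref{next}. Thus $P'$ is a cofinal subset of $E^+(\delta)$. Moreover $\gamma_k(P)\in E_\xi$ whenever $\xi\leq\omega\cdot(k+1)$. So each $E_\xi$ with $\xi<\omega^2$ contains all but finitely many points of $P'$.
\end{proof}

\begin{proposition}\label{recover}
Let $\mathfrak D$ be a set of avoidable patterns such that no club avoids all members of $\mathfrak D$. For every club $C$ there are a sequence $(\cD_\xi:\xi<\omega^2)$ of members of $\mathfrak D$ and a club $C'\subseteq C$ such that $C'$ belongs to every inner model of $\ZFC$ containing this sequence and $\vec x$.
\end{proposition}

\begin{proof}
Build the tower from $\mathfrak D$ and $C$. Fix $\delta_0\in\Lim(E)$, and let $(\delta_\alpha:\alpha<\omega_1)$ be the increasing enumeration of $C'=E\setminus\delta_0$. Define
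\begin{itemize}
\item $P_0=E\cap\delta_0$,
\item $P_{\alpha+1}=P_\alpha'$, and
\item $P_\alpha=\{\sup P_\beta:\beta<\alpha\}$ for limit $\alpha$.
\end{itemize}
By induction, $P_\alpha$ is good at $\delta_\alpha$. At successor stages this is Lemma \ref{step}. At $0$ and at limit stages it holds because $P_\alpha$ is a subset of $E$ cofinal in $\delta_\alpha$. Hence $C'=\{\sup P_\alpha:\alpha<\omega_1\}$.

Let $N$ be an inner model as in the statement. Since $\vec x\in N$, every bounded subset of $\omega_1$ is in $N$. So $\omega_1^N=\omega_1$ and $P_0\in N$. The definition of $r(\cD_\xi,P)$ quantifies only over countable ordinals, entries of $\vec x$ and members of $\cD_\xi$, and is therefore absolute for $N$. The recursion thus gives the same sequence in $N$, and $C'\in N$.
\end{proof}

\subsection{Inner models}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Since $N$ is closed under $\omega$-sequences and satisfies $\CH$, we may take $\vec x\in N$. Let $\mathfrak D$ be the set of patterns in $N$ which are avoidable in $V$. If no club avoids them all, then Proposition \ref{recover} applies. Every countable sequence from $\mathfrak D$ is in $N$, so every club contains a club in $N$. Thus one of the two alternatives holds.

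Suppose the first one holds. A subclub of a club measuring $\vec C$ also measures $\vec C$, and the statement that a given club measures a given sequence is absolute. Hence $N\models\Measuring$.

Suppose the second one holds, as witnessed by $E$. For a club $D\in N$, the pattern $\{\{\alpha\}:\alpha\in\omega_1\setminus D\}$ is in $\mathfrak D$. This gives (a). For (b), let $\vec C\in N$. Let $\cD$ consist of the nonempty bounded sets $c$ with no largest element such that, for $\delta=\sup c$, both $c\cap C_\delta$ and $c\setminus C_\delta$ are cofinal in $\delta$. Then $\cD\in N$, and a club measures $\vec C$ exactly when it has no subset in $\cD$. By $\Measuring$ we have $\cD\in\mathfrak D$, so a tail of $E$ measures $\vec C$.

Finally, the alternatives exclude each other. If both held, there would be a club $D\in N$ with $E\subseteq^*D\subseteq\Lim(E)$, which is absurd.
\end{proof}

For models of the form $L[X]$ with $X\subseteq\omega_1$, no closure assumption is needed.

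\begin{corollary}
For every $X\subseteq\omega_1$ there is a club which avoids all avoidable patterns in $L[X]$.
\end{corollary}

\begin{proof}
After coding more information into $X$, we may assume that $\vec x\in L[X]$. Then $\omega_1^{L[X]}=\omega_1$, and by standard facts $L[X]$ satisfies $2^{\aleph_1}=\aleph_2$ and $\diamondsuit$. In particular $\Measuring$ fails in $L[X]$.

If $\omega_2^{L[X]}<\omega_2$, there are only $\aleph_1$ patterns to consider. A diagonal intersection of clubs avoiding them is as required.

Otherwise, every countable sequence in $\omega_2$ is bounded by an ordinal which has size at most $\aleph_1$ in $L[X]$. Such a sequence is coded over $L[X]$ by a bounded subset of $\omega_1$, and so lies in $L[X]$. Hence every countable sequence of patterns from $L[X]$ lies in $L[X]$. If the conclusion failed, Proposition \ref{recover} would show that every club contains a club in $L[X]$. Then $L[X]$ would satisfy $\Measuring$, a contradiction.
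\end{proof}

\subsection{Scales}

\begin{proof}[Proof of Theorem \ref{scale}]
For a club $D$, let $D^*$ be the club
$$\{\gamma\in D:\ind(D\cap\nu)<\gamma\text{ for all }\nu<\gamma\}.$$
Let $\mathfrak b=\mathfrak b(\omega_1)$ and let $\{C_i:i<\mathfrak b\}$ be an unbounded family of clubs. By the minimality of $\mathfrak b$, we may recursively choose clubs $D_i$ such that $D_i\subseteq^*C_i$ and $D_i\subseteq^*D_j^*$ for all $j<i$. The sequence $(D_i:i<\mathfrak b)$ is $\subseteq^*$-decreasing and unbounded. In particular its length has uncountable cofinality. We show that it is cofinal.

Given a club $C$, define clubs $E_n$ and ordinals $i_n<\mathfrak b$ as follows. Let $E_0=C$. Given $E_n$, take an $E_n^+$-measuring club $A_n$, and choose $i_n$ with $A_n\not\subseteq^*D_{i_n}$. By Lemma \ref{high} there is a club $E_{n+1}\subseteq E_n$ such that
$$\ind(D_{i_n}\cap\delta)>E_n^+(\delta)\qquad\text{for all }\delta\in E_{n+1}.$$
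Let $E=\bigcap_nE_n$. Choose $i<\mathfrak b$ above every $i_n$, and then $\eta\geq\min E$ such that $D_i\setminus\eta\subseteq D_{i_n}^*$ for all $n$.

Suppose that $\gamma\in D_i\setminus E$ and $\gamma>\eta$. Then $\delta=\max(E\cap\gamma)$ exists. For every $n$ we have $\delta\in E_{n+1}$ and $\gamma\in D_{i_n}^*$, so
$$E_n^+(\delta)<\ind(D_{i_n}\cap\delta)<\gamma.$$
By Fact \ref{next}, $E^+(\delta)\leq\gamma$. But $E$ has no point in $(\delta,\gamma]$. This contradiction shows that $D_i\subseteq^*E\subseteq C$.

Thus $\mathfrak d(\omega_1)\leq\mathfrak b(\omega_1)$. The reverse inequality holds because every cofinal family is unbounded.
\end{proof}

\subsection{Forcing}\label{subforcing}

We use the following well-known fact.

\begin{fact}\label{small}
A forcing $\mathcal Q$ of size at most $\aleph_1$ which preserves $\omega_1$ does not add a club that is almost contained in every ground model club.
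\end{fact}

\begin{proof}
Let $\dot E$ name a club. For $q\in\mathcal Q$, let $f_q(\nu)$ be the least ordinal which some extension of $q$ forces to equal $\dot E^+(\nu)$. Let $g:\omega_1\to\omega_1$ exceed each $f_q$ on a tail, and let $D$ be the club of ordinals closed under $g$. If some $q$ forced $\dot E\setminus\eta\subseteq D$, it would force $\dot E^+(\nu)>g(\nu)$ for all $\nu\geq\eta$. Then $f_q(\nu)>g(\nu)$ for all $\nu\geq\eta$, contrary to the choice of $g$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{forcing}]
Suppose that $V[G]\models\CH+\Measuring$, and fix an enumeration $\vec x$ in $V[G]$ as in Section \ref{construction}. It is coded by a subset of $\omega_1$. By (1) and (2) there is $\alpha$ such that $N=V_\alpha$ contains $\vec x$ and does not satisfy $\Measuring$. Then $N$ contains all reals of $V[G]$ and satisfies $\CH$.

By properness, every countable set of ordinals in $V[G]$ is covered by a set which is countable in $V$. It follows that $N$ is closed under $\omega$-sequences in $V[G]$. Since the first alternative of Theorem \ref{mainthm} fails, $V[G]$ has a club $E$ which is almost contained in every club of $N$.

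By (1), $E\in V_\beta$ for some $\beta\geq\alpha$. By (3), $V_\beta$ is an extension of $N$ by a forcing of size at most $\aleph_1$, and below some condition in the generic this forcing preserves $\omega_1$. This contradicts Fact \ref{small}.
\end{proof}

Hypothesis (3) was used only in the last paragraph. Without it, the proof shows that if $\Measuring+\CH$ holds in $V[G]$, then for cofinally many $\alpha$ a single later stage contains a club avoiding every pattern of $V_\alpha$ that ever becomes avoidable.

\subsection{Isomorphic models}

For a countable $M\preccurlyeq H(\omega_2)$, let $\delta_M=M\cap\omega_1$, and let
$$\delta_M^{\uparrow}=\sup\{f(\delta_M):f\in M\cap{}^{\omega_1}\omega_1\}.$$
The values $f(\delta_M)$ are lost when $M$ is collapsed. Under $\CH+\Measuring$ their supremum is not.

\begin{proposition}\label{iso}
If $M_0$ and $M_1$ are isomorphic countable elementary submodels of $H(\omega_2)$, both containing $\vec x$, then $\delta_{M_0}^{\uparrow}=\delta_{M_1}^{\uparrow}$.
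\end{proposition}

\begin{proof}
Let $M$ be one of the two models and let $\delta=\delta_M$. We claim that
$$\delta_M^{\uparrow}=\sup\{\ind(D\cap\delta):D\in M\text{ is a club}\}.$$
If $D\in M$ is a club, then the function $\nu\mapsto\ind(D\cap\nu)$ is in $M$. This gives one inequality.

For the other, let $f\in M\cap{}^{\omega_1}\omega_1$. By Lemma \ref{fmeas} and elementarity there is an $f$-measuring club $A\in M$. Let $D=\Lim(A)$, so that $A\not\subseteq^*D$. The club given by Lemma \ref{high} belongs to $M$, and hence contains $\delta$. Thus $\ind(D\cap\delta)>f(\delta)$.

The sets $D\cap\delta$ are exactly the images of the clubs of $M$ under its transitive collapse. So they are the same for $M_0$ and $M_1$.
\end{proof}

This bears on the method of \cite{AM3}, where $\CH$ is preserved by copying information between isomorphic models. In a model of $\Measuring+\CH$, an isomorphism between two models as above constrains their functions at $\delta_{M_0}$, and not only below it. We have not checked the forcing of \cite{AM3} against this constraint, and we make no claim about that forcing.

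\subsection{Prescribing the sides}\label{subsides}

We now work in $\ZFC$ alone. Let $\cU$ be a closed ultrafilter on $\delta$. By maximality, a closed $Y\subseteq\delta$ belongs to $\cU$ if and only if $Y\cap Z$ is cofinal in $\delta$ for every $Z\in\cU$. In particular, if $Z\in\cU$, $Y$ is closed and $Z\subseteq^*Y$, then $Y\in\cU$.

\begin{proof}[Proof of Theorem \ref{sides}]
Suppose that the theorem fails for $(\cU_\delta:\delta\in\Lim(\omega_1))$. This means the following.
\begin{itemize}
\item[$(*)$] For every choice of $C_\delta\in\cU_\delta$ there are clubs $E$ and $K$ such that $E\cap\delta\subseteq^*C_\delta$ for all $\delta\in K$.
\end{itemize}

\begin{claim}\label{guess}
For every club $D$, the set $S=\{\delta\in\Lim(\omega_1):D\cap\delta\notin\cU_\delta\}$ is nonstationary.
\end{claim}

\begin{proof}
For $\delta\in S$, choose $C_\delta\in\cU_\delta$ with $C_\delta\cap D$ bounded in $\delta$. For other $\delta$ let $C_\delta=\delta$. If $E$ and $K$ are given by $(*)$, then $S$ is disjoint from $K\cap\Lim(E\cap D)$.
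\end{proof}

Let $T$ be the set of $\delta\in\Lim(\omega_1)$ for which there is $Z\in\cU_\delta$ such that $Z\cap\nu\notin\cU_\nu$ for every limit ordinal $\nu\in Z$.

\begin{claim}\label{coherent}
$T$ is nonstationary.
\end{claim}

\begin{proof}
For $\delta\in T$ let $C_\delta$ be such a set $Z$, and for other $\delta$ let $C_\delta=\delta$. Let $E$ and $K$ be given by $(*)$. By Claim \ref{guess} there is a club $F\subseteq\Lim(E)$ such that $E\cap\nu\in\cU_\nu$ for all $\nu\in F$.

Suppose that $\delta\in T\cap K\cap\Lim(F)$. Choose $\eta<\delta$ with $E\cap[\eta,\delta)\subseteq C_\delta$, and then $\nu\in F\cap(\eta,\delta)$. Then $\nu\in C_\delta$ and $E\cap\nu\subseteq^*C_\delta\cap\nu$. Hence $C_\delta\cap\nu\in\cU_\nu$, contrary to the choice of $C_\delta$.
\end{proof}

By Claim \ref{coherent} there is a club $D$ of limit ordinals disjoint from $T$. By Claim \ref{guess} there is a least $\delta\in D$ with $D\cap\delta\in\cU_\delta$. Since $\delta\notin T$, there is $\nu\in D\cap\delta$ with $D\cap\nu\in\cU_\nu$. This contradicts the minimality of $\delta$.
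\end{proof}

\end{document}
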